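\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\Kl}{\operatorname{Kl}_3}

\begin{document}

\title[On the distribution of the ternary divisor function]
{On the distribution of the ternary divisor function \\ in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lester and Yesha showed that the divisor function, summed with a sharp cut-off over the residue classes to a large prime modulus $p$, has a Gaussian limiting distribution. They left open the same problem for $d_k(n)$ with $k>2$. We solve it for $k=3$, unconditionally and in the whole range in which the smoothed statement is known. We also prove the variance conjecture of Keating, Rodgers, Roditty-Gershon and Rudnick for sums of $d_3(n)$ of length $p^{5/2+\varepsilon}\le X=o(p^3)$, with no smoothing and no average over the modulus.
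\end{abstract}

\maketitle

\section{Introduction}

Let $d_k(n)$ be the coefficient of $n^{-s}$ in $\zeta(s)^k$, and let
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\operatorname*{Res}_{s=1}\zeta(s)^k\frac{x^s}{s}.
\]
It is conjectured that $\Delta_k(x)\ll x^{(k-1)/2k+\varepsilon}$. This is open for every $k\ge2$, but much more is known on average over $x$. In particular, Heath-Brown \cite{HB} proved that $x^{-(k-1)/2k}\Delta_k(x)$ has a limiting distribution when $k=2$ or $3$.

This article concerns the analogous problem in which the length of the sum is fixed, and one averages instead over the residue classes modulo a prime. Here results on the distribution of unsmoothed sums have been confined to $k=2$. We treat $k=3$.

\subsection{The ternary divisor function in arithmetic progressions}
Fouvry, Ganguly, Kowalski and Michel \cite{FGKM} considered the sums of $d_2(n)w(n/X)$ over the invertible classes modulo a prime $p$, where $w$ is a fixed smooth weight. They proved a central limit theorem when $X$ is slightly smaller than $p^2$. Kowalski and Ricotta \cite{KR} extended it to every $d_k(n)$, in the range
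\[
X=p^k/\Phi(p),\qquad \Phi(p)\to\infty,\qquad \log\Phi(p)=o(\log p).
\]
For $k=2$, Lester and Yesha \cite[Theorem 1.1]{LY} replaced $w$ by the indicator function of $[0,1]$. They note that they were unable to do so for any $k>2$, and the question is also raised in \cite[\S1.1]{KR}.

Write $\ell$ for a prime, and let
\[
c_3=\frac1{8!}\prod_{\ell}\Big(1-\frac1\ell\Big)^4\Big(1+\frac4\ell+\frac1{\ell^2}\Big),
\qquad\text{so that}\qquad
\sum_{n\le x}d_3(n)^2\sim c_3\,x\log^8x .
\]

\begin{theorem}\label{clt}
For a prime $p$ and $a\in\mathbb F_p^\times$, let
\[
\Delta(X,p,a)=\sum_{\substack{n\le X\\ n\equiv a \ (\mathrm{mod}\ p)}}d_3(n)-\frac1{p-1}\sum_{\substack{n\le X\\ p\nmid n}}d_3(n).
\]
Suppose that $X=p^3/\Phi(p)$, where $\Phi(p)\to\infty$ and $\log\Phi(p)=o(\log p)$. Then for fixed $\alpha<\beta$, as $p\to\infty$,
\[
\frac1{p-1}\#\bigg\{a\in\mathbb F_p^\times:\ \alpha\le\frac{\Delta(X,p,a)}{\sqrt{c_3(X/p)\log^8(p^3/X)}}\le\beta\bigg\}
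=\frac1{\sqrt{2\pi}}\int_\alpha^\beta e^{-x^2/2}\,dx+o(1).
\]
\end{theorem}

No prime and no value of $X$ in this range is excluded, and $\Phi$ may grow arbitrarily slowly.

To see the difficulty, put $Y=p^k/X$. Under Voronoi summation, the part of the cut-off that varies on the scale $X/U$ becomes a sum of length $YU^k$ with phase $k(n/Y)^{1/k}$. Up to factors $p^{o(1)}$, orthogonality controls this sum when $U\le p^{1/(k-1)}$, and the original sum can be bounded trivially when $U\ge p^{(k-1)/2}$. The two ranges overlap for $k=2$. For $k=3$ they leave out
\[
p^{1/2}\le U\le p .
\]
Throughout this range, second and fourth moments of Dirichlet $L$-functions give the right power of $p$ but lose powers of $\log p$. The normalization in Theorem \ref{clt} can absorb only powers of $\log Y$.

We open the divisor function and prove a bilinear estimate that makes a saving unless the three factors are almost equal. When they are almost equal, we move a small prime from one factor to another by means of Ramar\'e's identity, in the manner of Matom\"aki and Radziwi\l\l\ \cite{MR}. For $U$ close to $p$ this requires a second bilinear estimate, which uses the curvature of the phase. The integers with no suitable prime factor are so sparse that moment bounds suffice for them. The comparison of the sharp cut-off with a fixed smooth weight in mean square follows \cite{LY}.

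\subsection{The variance}
Keating, Rodgers, Roditty-Gershon and Rudnick \cite[Conjecture 3.3]{KRRR} predicted the variance of $d_k(n)$ in progressions modulo $p$ when $X=p^c$. For $k=3$ and $2<c<3$ their conjecture reads
\[
\sum_{a\in\mathbb F_p^\times}\Delta(X,p,a)^2\sim c_3(3-c)^8X\log^8p .
\]
Rodgers and Soundararajan \cite{RS} proved a smoothed version for smaller $c$, on average over the modulus. For a single modulus, smoothed versions are due to Kowalski and Ricotta \cite{KR} when $k-\frac12<c<k$, and to Nguyen \cite{Ng} when $k-1<c<k$. Nguyen also asks whether the weight can be removed. In short intervals, where one averages over the position of the cut-off, the case $k=3$, $2<c<3$ is a theorem of Lester \cite{Les}.

\begin{theorem}\label{variance}
Fix $\varepsilon>0$. As $p\to\infty$ with $p^{5/2+\varepsilon}\le X=o(p^3)$, we have
\[
\sum_{a\in\mathbb F_p^\times}\Delta(X,p,a)^2\sim c_3\,X\log^8(p^3/X).
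\]
\end{theorem}

Our method does not reach $k\ge4$, or the variance for $c\le5/2$. It relies on the factorization of $d_3(n)$, so it does not apply to cusp forms on $\mathrm{GL}(3)$. We also do not obtain the Gaussian law for a fixed $c<3$, which is unknown even with a smooth weight.

\section{The distribution of $d_3(n)$ in progressions}

\subsection{Preliminary Lemmas}
Throughout, $p$ is a large prime, $\LL=\log p$, $Y=p^3/X$ and $e(x)=e^{2\pi ix}$. The letter $A$ denotes an arbitrarily large constant. For a function $F$ of the non-principal characters modulo $p$, and a set $\mathcal X$ of such characters, put
\[
\E F=\frac1{p-1}\sum_{\chi\ne\chi_0}F(\chi),\qquad \|F\|^2=\E|F|^2,\qquad \|F\|_{\mathcal X}=\|F\mathbf 1_{\mathcal X}\| .
\]
We write $n\asymp N$ when $n/N$ lies in a fixed compact subset of $(0,\infty)$. A \emph{bump function} is a smooth function $g$ supported in such a set, with $g^{(j)}\ll_j1$. Each of our estimates involves only finitely many derivatives. Hence variables inside a bump function can be separated by Mellin inversion at the cost of a constant factor.

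We will use the classical mean value estimates \cite[Chapter 6]{Mon}, valid for $U\ge1$:
\begin{align}
\Big\|\sum_{n\le N}a_n\chi(n)\Big\|^2&\ll\Big(1+\frac Np\Big)\sum|a_n|^2,\label{mv1}\\
\frac1U\int_{-U}^U\Big|\sum_{n\le N}a_nn^{it}\Big|^2dt&\ll\Big(1+\frac NU\Big)\sum|a_n|^2,\label{mv2}\\
\E\,\frac1U\int_{-U}^U\Big|\sum_{n\le N}a_n\chi(n)n^{it}\Big|^2dt&\ll\Big(1+\frac N{pU}\Big)\sum|a_n|^2.\label{mv3}
\end{align}

Define $\Delta(X,p,a;w)$ like $\Delta(X,p,a)$, with the weight $w(n/X)$ in place of the condition $n\le X$. Put $S(\chi;w)=\sum_nd_3(n)\chi(n)w(n/X)$. Then
\begin{equation}\label{parseval}
\Delta(X,p,a;w)=\E\big(\overline\chi(a)S(\chi;w)\big),\qquad
\sum_{a\in\mathbb F_p^\times}|\Delta(X,p,a;w)|^2=\|S(\chi;w)\|^2 .
\end{equation}
For $\kappa\in\{0,1\}$ and a real $w\in C_c^\infty(0,\infty)$ with Mellin transform $\widetilde w$, let
\[
\gamma_\kappa(s)=\pi^{s-1/2}\frac{\Gamma(\frac{1-s+\kappa}2)}{\Gamma(\frac{s+\kappa}2)},\qquad
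\mathcal B_\kappa w(y)=\frac1{2\pi i}\int_{(1/2)}\widetilde w(s)\gamma_\kappa(s)^3y^{s-1/2}\,ds .
\]
As in \cite{Ng}, we use the Voronoi formula in its multiplicative form.

\begin{lemma}\label{voronoi}
Let $X>0$, $\chi\ne\chi_0$ and $\chi(-1)=(-1)^\kappa$, and let $\tau(\chi)$ be the Gauss sum. Then
\[
S(\chi;w)=i^\kappa\frac{\tau(\chi)^3}{p^{3/2}}X^{1/2}\sum_{n\ge1}\frac{d_3(n)\overline\chi(n)}{\sqrt n}\,\mathcal B_\kappa w\Big(\frac nY\Big).
\]
The function $\mathcal B_\kappa w$ is real, is $O_{w,A}(\min\{y^{2/5},y^{-A}\})$, and satisfies
$\int_0^\infty(\mathcal B_\kappa w)^2\,dy/y=\int_0^\infty w^2\,dx$.
\end{lemma}

\begin{proof}
Apply Mellin inversion, move the contour to $\operatorname{Re}s=-1$, and use the functional equation
$L(s,\chi)=i^{-\kappa}\tau(\chi)p^{-s}\gamma_\kappa(s)L(1-s,\overline\chi)$.
The bounds follow by moving to $\operatorname{Re}s=9/10$ or far to the left. The last assertion is Plancherel's theorem, since $|\gamma_\kappa(\frac12+it)|=1$.
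\end{proof}

\begin{lemma}\label{kernel}
Fix a real smooth function $v$ supported in $[-1,1]$. Let $V\ge1$ and $w(x)=v(V\log x)$. Then $\mathcal B_\kappa w(y)\ll y^{2/5}/V$, and for $z\ge1$
\[
\mathcal B_\kappa w(z^3)=z^{-1/2}\sum_\pm h_\pm(z)e(\pm3z)+O\Big(\frac{z^{-10}}V\Big),
\qquad z^jh_\pm^{(j)}(z)\ll_{j,A}\frac zV\Big(1+\frac zV\Big)^{-A}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal B_\kappa w(y)=\sqrt y\int w(x)\mathcal J(xy)\,dx$, where
\[
\mathcal J(x)=\frac1{2\pi i}\int_{(9/10)}\gamma_\kappa(s)^3x^{s-1}\,ds\ll x^{-1/10}.
\]
This gives the first bound. The kernel has the classical expansion (see \cite{Iv} and \cite{Qi})
\[
\mathcal J(x^3)=\sum_\pm e(\pm3x)\sum_{j=1}^{11}b_j^\pm x^{-j}+O(x^{-12})\qquad(x\ge\tfrac12),
\]
with constants $b_j^\pm$ depending on $\kappa$. Insert it and substitute $x^{1/3}=1+u/V$. The $j$th term becomes
\[
z^{3/2-j}e(\pm3z)\,V^{-1}\int\phi(u)e(\pm3uz/V)\,du,
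\]
where the support and the derivatives of $\phi$ are bounded uniformly in $V$. The lemma follows.
\end{proof}

Let $\Kl(b)=p^{-1}\sum_{xyz\equiv b}e((x+y+z)/p)$, so that $\Kl(-b)=\overline{\Kl(b)}$. We quote the following consequence of the work of Deligne and Katz.

\begin{lemma}[\S4 of \cite{KR}; see also \cite{FKM}]\label{katz}
Let $Z_1,Z_2,\ldots$ be the traces of independent Haar-random elements of $\mathrm{SU}(3)$. For $a$ uniform in $\mathbb F_p^\times$, every mixed moment of order $j$ of the variables $\Kl(an)$, $1\le n<p/2$, and their conjugates differs by $O_j(p^{-1/2})$ from the same moment of the $Z_n$.
\end{lemma}

\subsection{The proof of Theorems \ref{clt} and \ref{variance}}
Fix a smooth non-increasing $\psi$ with $\psi(y)=1$ for $y\le0$ and $\psi(y)=0$ for $y\ge1$. For $\nu$ a power of $2$, let
\[
w_\nu(x)=\psi(\nu\log x)-\psi(\log x+\nu).
\]
Then $w_\nu\in C_c^\infty(0,\infty)$, and $\int w_\nu^2\to1$ as $\nu\to\infty$. The theorems rest on the next two lemmas.

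\begin{lemma}\label{smooth}
Fix $\nu$, and let $p,Y\to\infty$ with $Y\le p^{1/2-\varepsilon}$. Then the mean square over $a$ of
\[
\Delta(X,p,a;w_\nu)\big/\sqrt{c_3(X/p)\log^8Y}
\]
tends to $\int w_\nu^2$. If $\log Y=o(\LL)$, this quantity converges in law to a centered Gaussian with that variance.
\end{lemma}

\begin{lemma}\label{sharp}
Let $2\le Y\le p^{1/2-\varepsilon}$ and $\nu\le p$. Then
\[
\Big(\sum_{a\in\mathbb F_p^\times}\big(\Delta(X,p,a)-\Delta(X,p,a;w_\nu)\big)^2\Big)^{1/2}
\ll_\varepsilon X^{1/2}\big(\nu^{-1/4}\log^4Y+\log^{7/2}Y\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{clt} and \ref{variance}]
By Lemma \ref{sharp}, the normalized sharp and smooth sums differ by $O(\nu^{-1/2}+1/\log Y)$ in mean square. Apply Lemma \ref{smooth}, with Chebyshev's inequality for Theorem \ref{clt} and the triangle inequality for Theorem \ref{variance}. Then let $p\to\infty$, and afterwards $\nu\to\infty$.
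\end{proof}

Lemma \ref{smooth} is due to Kowalski and Ricotta. We include a proof because our main term is defined differently.

\begin{proof}[Proof of Lemma \ref{smooth}]
For $p\nmid b$, the sum of $\tau(\chi)^3\overline\chi(b)$ over all characters is $p(p-1)\Kl(b)$, and $\tau(\chi_0)=-1$. Thus \eqref{parseval} and Lemma \ref{voronoi} give
\[
\frac{\Delta(X,p,a;w_\nu)}{\sqrt{X/p}}=\sum_{n<p/2}\operatorname{Re}\big(u_n\Kl(an)\big)+O\Big(\frac1p\Big),
\quad u_n=\frac{d_3(n)}{\sqrt n}(\mathcal B_0w_\nu+i\mathcal B_1w_\nu)\Big(\frac nY\Big).
\]
We have $\sum|u_n|\ll Y^{1/2}\log^2Y$. By Lemma \ref{katz}, the $j$th moment of the left-hand side differs from that of $\sum_{n<p/2}\operatorname{Re}(u_nZ_n)$ by $O(p^{-1/2}Y^{j/2}\LL^{2j})$. This is $o(1)$ for $j=2$, and for every $j$ if $\log Y=o(\LL)$.

Both $Z_n$ and $Z_n^2$ have mean $0$, and $|Z_n|^2$ has mean $1$. By partial summation and Lemma \ref{voronoi}, the random sum therefore has variance
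\[
\frac12\sum_{n<p/2}|u_n|^2\sim c_3\log^8Y\int w_\nu^2 .
\]
Its terms are independent and uniformly $O(Y^{-2/5})$, so its normalized cumulants of order at least three tend to zero.
\end{proof}

We turn to Lemma \ref{sharp}. For $U\ge1$ and a bump function $g$, let
\begin{equation}\label{dual}
\mathcal D_U(\chi)=\frac1{\sqrt{NU}}\sum_nd_3(n)\chi(n)\,g\Big(\frac nN\Big)e\Big(3\Big(\frac nY\Big)^{1/3}\Big),\qquad N=YU^3 .
\end{equation}
By \eqref{mv1},
\begin{equation}\label{trivial}
\|\mathcal D_U\|\ll\Big(\frac1U+\frac{YU^2}p\Big)^{1/2}\log^4(2N).
\end{equation}
The main work lies in the following estimates, which are proved in Section \ref{sec dual}.

\begin{proposition}\label{small Y}
There is an absolute constant $\delta>0$ with the following property. Let $2\le Y\le p^\delta$ and $p^{1/2}/(Y\LL^{10})\le U\le p^{1+\delta}$. Put
\[
G=Y\LL^{10}(1+U/p),\qquad B=\log G.
\]
Then
\[
\|\mathcal D_U\|\ll\min\Big\{\frac{B^4}{\LL^{3/2}}\Big(1+\frac{YU}p\Big)^{1/2},\ B^{5/2}\Big\}.
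\]
\end{proposition}

\begin{proposition}\label{large Y}
If $2\le Y\le p^{1/2-\varepsilon}$ and $(p^{1-\varepsilon}/Y)^{1/2}\le U\le p^2$, then $\|\mathcal D_U\|\ll_\varepsilon\LL^{5/2}$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{sharp}]
Let $T\asymp p\LL^2$ be a power of $2$. Put $v_0(y)=\psi(y)-\psi(y+1)$ and $v(y)=\psi(2y)-\psi(y)$. With $V$ running over powers of $2$,
\[
\mathbf 1_{(0,1]}(x)-w_\nu(x)=\big(\mathbf 1_{(0,1]}(x)-\psi(T\log x)\big)+\sum_{j\ge\nu}v_0(\log x+j)+\sum_{\nu\le V<T}v(V\log x).
\]
We bound $\|S(\chi;\cdot)\|$ for each of the three parts.

The first part is supported in $(1,1+2/T]$. Since $X/T\ge p^{3/2}$, Shiu's theorem \cite{Shiu} shows that the sum of $d_3(n)$ over $X<n\le X+2X/T$ in an invertible class is $\ll X\LL^2/(pT)\ll X/p^2$. By \eqref{parseval}, this part contributes $\ll Xp^{-3/2}\le X^{1/2}$.

In the second part only $j\le\log X+1$ matters. Apply Lemma \ref{voronoi} with $e^{-j}X$ in place of $X$, and then \eqref{mv1} on dyadic blocks. The contribution is
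\[
\ll\sum_{\nu\le j\le\log X+1}\big(e^{-j/2}X^{1/2}+p\big)\log^4(e^jY)\ll X^{1/2}\big(e^{-\nu/4}\log^4Y+1\big).
\]

For the third part we treat even and odd characters separately. We use Lemmas \ref{voronoi} and \ref{kernel}, with a smooth dyadic partition of unity in $z=(n/Y)^{1/3}$. The range $z\le2$ and the error terms together give a transform of size $O(\nu^{-1}\min\{y^{2/5},y^{-3}\})$. By \eqref{mv1} they contribute $O(\nu^{-1}X^{1/2}\log^4Y)$. After summing over $V$, what remains is bounded by $O(1)$ expressions of the form
\begin{equation}\label{sum over U}
X^{1/2}\sum_{U=2,4,\ldots}\varpi(U)\|\mathcal D_U\|,\qquad \varpi(U)=\min\Big\{\frac U\nu,\,1,\,\Big(\frac TU\Big)^A\Big\},
\end{equation}
where the bump function in $\mathcal D_U$ may depend on $U$.

Let $U_0=p^{1/2}/(Y\LL^{10})$ if $Y\le p^\delta$, and $U_0=(p^{1-\varepsilon}/Y)^{1/2}$ otherwise. By \eqref{trivial}, the terms with $U<U_0$ or $U>p^{1+\delta}$ contribute $O(\nu^{-1/4}\log^4Y+1)$ to the sum in \eqref{sum over U}. If $Y>p^\delta$, the other terms contribute $\ll\LL^{7/2}\ll\log^{7/2}Y$ by Proposition \ref{large Y}.

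Now suppose that $Y\le p^\delta$, and put $B_0=\log(Y\LL)$. By the first bound in Proposition \ref{small Y}, the terms with $U_0\le U\le p/Y$ contribute
\[
\ll B_0^4\LL^{-1/2}\ll\log^{7/2}Y .
\]
There remain the terms with $p/Y<U\le p^{1+\delta}$. If $Y>\LL^{1/2}$, the second bound shows that they contribute $\ll B_0^{7/2}\ll\log^{7/2}Y$. If $Y\le\LL^{1/2}$, the first bound shows that they contribute
\[
\ll B_0^4\LL^{-3/2}(YT/p)^{1/2}\ll B_0^4\LL^{-1/4}\ll1. \qedhere
\]
\end{proof}

\section{The mean square of bilinear sums}

From now on $\eta>0$ is a sufficiently small absolute constant, and $\delta=\eta/1000$.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{off diagonal}
Let $1\ll U,M\le p^{10}$. Suppose that $c(m,h)\ll_A(1+|h|U/M)^{-A}$ is supported on $m,m+h\asymp M$, and let
\[
\mathcal O(\chi)=\frac1M\sum_m\sum_{h\ne0}c(m,h)\chi(m)\overline\chi(m+h).
\]
Then $\|\mathcal O\|^2\ll p^{o(1)}U^{-1}(1+M^2/(pU))$. In particular, if $U\le p^{1+\eta}$ and $M\le Up^{2\eta}$, then $|\mathcal O(\chi)|\le1/\LL$ for all but $O(p^{1+7\eta}/U)$ characters.
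\end{lemma}

\begin{proof}
For any fixed $\epsilon>0$, the terms with $|h|>H=p^{\epsilon}M/U$ are negligible. For the others, orthogonality leads to the congruence $m_1h_2\equiv m_2h_1\pmod p$. Both sides are non-zero integers, so by the divisor bound there are $\ll p^\epsilon MH(1+MH/p)$ solutions. The last assertion follows from Chebyshev's inequality.
\end{proof}

In the rest of this section $Y$, $U$ and $G$ are as in Proposition \ref{small Y}, so that
\begin{equation}\label{standing}
Y\LL^{10}\le G\le p^{\eta/100},\qquad p^{1/2}/G\le U\le pG .
\end{equation}
Let $1\ll M,R\le p^4$ and $Z\asymp U$, and let $(\theta_1,\theta_2)$ be $(\frac13,\frac13)$ or $(-\frac12,\frac12)$. For $a_m\ll1$ and $b_r\ll d_2(r)$, we consider
\[
\mathcal T(\chi)=\frac1{\sqrt{UMR}}\sum_{m\asymp M}\sum_{r\asymp R}a_mb_r\,\chi^{\pm1}(m)\chi(r)\,e\Big(Z\Big(\frac mM\Big)^{\theta_1}\Big(\frac rR\Big)^{\theta_2}\Big).
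\]
We may assume that $a_m=0$ when $p\mid m$. For either sign, orthogonality bounds the mean square of the double sum by $\sum d_3(n)d_3(n')$, taken over $n,n'\asymp MR$ with $n\equiv n'\pmod p$. Hence
\begin{equation}\label{bilinear trivial}
\|\mathcal T\|^2\ll\LL^8\Big(\frac1U+Q\Big),\qquad Q=\frac{MR}{pU}.
\end{equation}

Fix a bump function $W\ge0$ that equals $1$ on a neighborhood of the range of $r/R$. Define
\begin{gather*}
J(k,m,m')=\int W(y)e(\xi y^{\theta_2}+\zeta y)\,dy,\\
\xi=Z\Big(\Big(\frac mM\Big)^{\theta_1}-\Big(\frac{m'}M\Big)^{\theta_1}\Big),\qquad\zeta=\frac{kR}p .
\end{gather*}
Here $|\xi|\asymp U|m-m'|/M$. Using the second derivative test when $|\xi|\asymp|\zeta|$, and integration by parts otherwise, we get
\begin{equation}\label{J bound}
J(k,m,m')\ll_A(1+|\zeta|)^{-1/2}\Big(1+\frac{U|m-m'|}{M(1+|\zeta|)}\Big)^{-A}.
\end{equation}

Let $K$ be an integer with
\begin{equation}\label{K range}
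1\le K\le\min\{p/2,\ pU/R\},
\end{equation}
and put $\beta_k=1-|k|/K$. Let $\Lambda(k_1,k_2)\subset\mathbb Z^2$ be the lattice defined by $x_1k_2\equiv x_2k_1\pmod p$ for the sign $+$, and by $x_1k_1\equiv x_2k_2\pmod p$ for the sign $-$. For a power of two $K_1<K$, let
\begin{multline*}
\mathcal W(K_1)=\sum_{\substack{K_1\le k_1,k_2<2K_1\\ k_1,k_2<K}}\beta_{k_1}\beta_{k_2}
\sum_{\substack{(m_1,m_2)\in\Lambda(k_1,k_2)\\(m_1',m_2')\in\Lambda(k_1,k_2)}}
a_{m_1}\overline{a_{m_1'}}\,\overline{a_{m_2}}a_{m_2'}\\
\times J(k_1,m_1,m_1')\overline{J(k_2,m_2,m_2')}.
\end{multline*}
Finally, let
\[
I_k(\chi,\chi')=\sum_{m,m'}a_m\chi^{\pm1}(m)\,\overline{a_{m'}\chi'^{\pm1}(m')}\,J(k,m,m').
\]

\begin{lemma}\label{reduction}
For any set $\mathcal X$ of characters,
\[
\|\mathcal T\|_{\mathcal X}^2\ll\LL^3\max_{\chi\in\mathcal X}\frac{I_0(\chi,\chi)}{KM}+\LL^4\max_{K_1}\Big(\frac{p\,\mathcal W(K_1)}{K^2M^2}\Big)^{1/2}.
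\]
The maxima are also taken over the two sequences $a_m$ and $a_m(m/M)^{\theta_1}$.
\end{lemma}

\begin{proof}
By duality and the Cauchy--Schwarz inequality, there are numbers $u_\chi$ with $\sum_{\chi\in\mathcal X}|u_\chi|^2=1$ such that
\begin{equation}\label{duality}
\|\mathcal T\|_{\mathcal X}^2\ll\frac{\LL^3}{pUM}\sum_{r\asymp R}\Big|f_r\Big(\frac rR\Big)\Big|^2,
\end{equation}
where
\[
f_c(y)=\sum_{\chi\in\mathcal X}u_\chi\chi(c)\sum_ma_m\chi^{\pm1}(m)e\big(Z(m/M)^{\theta_1}y^{\theta_2}\big)
\]
depends only on $c$ modulo $p$. As in Gallagher's proof of the large sieve,
\[
|f_c(y_0)|^2\ll U\int_{y_0}^{y_0+1/(4U)}\big(|f_c(y)|^2+U^{-2}|f_c'(y)|^2\big)\,dy .
\]
The function $U^{-1}f_c'$ is a bounded multiple of $f_c$ formed with the second sequence, so it suffices to treat $f_c$.

By \eqref{K range}, the intervals that start at the points $r/R$ with $r\equiv c\pmod p$ are disjoint. On them $(Ry-c)/p$ is within $1/(4K)$ of an integer, and there the non-negative Fej\'er kernel $K^{-1}\sum_{|k|<K}\beta_ke(kx)$ is $\gg1$. The sum in \eqref{duality} is therefore
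\[
\ll\frac UK\sum_{|k|<K}\beta_k\sum_{\chi,\chi'\in\mathcal X}u_\chi\overline{u_{\chi'}}\,I_k(\chi,\chi')\sum_{c\ (\mathrm{mod}\ p)}\chi\overline{\chi'}(c)e\Big(-\frac{kc}p\Big).
\]
For $k=0$ only $\chi=\chi'$ survives, and this gives the first term of the lemma.

For $k\ne0$ the sum over $c$ is $\overline\chi\chi'(-k)\tau(\chi\overline{\chi'})$, and $|\tau(\chi\overline{\chi'})|\le\sqrt p$. The terms $k$ and $-k$ are complex conjugates. We split the positive $k$ into dyadic blocks and apply the Cauchy--Schwarz inequality in the pair $(\chi,\chi')$, keeping the sum over $k$ inside. A block contributes at most
\[
\frac UK\sqrt p\,\Big(\sum_{\chi,\chi'\ (\mathrm{mod}\ p)}\Big|\sum_k\beta_k\overline\chi\chi'(k)I_k(\chi,\chi')\Big|^2\Big)^{1/2}.
\]
By orthogonality the sum over $\chi,\chi'$ is $(p-1)^2\mathcal W(K_1)$.
\end{proof}

\begin{lemma}\label{count}
We have
\[
\frac{p\,\mathcal W(K_1)}{K^2M^2}\ll\LL\Big(1+\frac1Q\Big)^2\Big(\frac{p+M}{KU}+\frac{M^2}{pU^2}+\frac{KM^2R}{p^2U^2}\Big).
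\]
\end{lemma}

\begin{proof}
Put $q=1+1/Q$ and
\begin{equation}\label{H def}
H=\frac MU\Big(1+\frac{K_1R}p\Big)=\frac MU+K_1Q,
\end{equation}
so that $H\ll M$ and $K_1\le qH$. By \eqref{J bound}, for $k\asymp K_1$,
\begin{equation}\label{J bound 2}
J(k,m,m+h)\ll\Big(\frac M{UH}\Big)^{1/2}\Big(1+\frac{|h|}H\Big)^{-10}.
\end{equation}

The lattice $\Lambda=\Lambda(k_1,k_2)$ has covolume $p$ and contains $(k_1,k_2)$ or $(k_2,k_1)$. Its shortest vector therefore has length $\lambda\ll\min\{K_1,\sqrt p\}$. The number of its non-zero points of size $O(x)$ is $\ll x/\lambda+x^2/p$. A shortest vector is non-zero modulo $p$ and so determines $\Lambda$. Hence, for $\lambda$ in a given dyadic range, there are $\ll\lambda^2(K_1/\lambda+K_1^2/p)$ pairs $(k_1,k_2)$.

Both $(m_1,m_2)$ and $(m_1'-m_1,m_2'-m_2)$ lie in $\Lambda$. Summing over dyadic $\lambda$, we obtain
\begin{align*}
\mathcal W(K_1)&\ll\frac M{UH}\sum_\lambda\lambda^2\Big(\frac{K_1}\lambda+\frac{K_1^2}p\Big)\Big(\frac M\lambda+\frac{M^2}p\Big)\Big(1+\frac H\lambda+\frac{H^2}p\Big)\\
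&\ll\frac{qK_1M^2}U\sum_\lambda\frac1\lambda\Big(1+\frac{K_1\lambda}p\Big)\Big(1+\frac{M\lambda}p\Big)\Big(1+\frac{H\lambda}p\Big).
\end{align*}
Multiply out, using $\lambda\ll K_1\le qH\ll qM$ and $\lambda^2\ll p$. Each summand is then $\ll q(1+M/p+K_1MH/p^2)$. The lemma follows from \eqref{H def} and $K_1\le K$.
\end{proof}

\subsection{Two bilinear estimates}
In both estimates we take
\[
K=\lfloor G^{10}p/U\rfloor\gg G^9 .
\]
By \eqref{standing}, this satisfies \eqref{K range} as soon as $R\ll U^2G^{-11}$.

\begin{proposition}\label{bilinear 1}
If $M\ll pG^{-6}$, $R\ll U^2G^{-11}$ and $M^2R\ll pU^3G^{-20}$, then $\|\mathcal T\|\ll\LL^4/G$.
\end{proposition}

\begin{proof}
If $Q\le G^{-2}$, use \eqref{bilinear trivial}. Otherwise apply Lemma \ref{reduction}. By \eqref{J bound} we have $I_0(\chi,\chi)\ll M(1+M/U)$, so the first term is $\ll\LL^3G^{-9}$. Each of the three fractions in Lemma \ref{count} is $\ll G^{-10}$, so the second term is $\ll\LL^5G^{-3}$.
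\end{proof}

When $MR\asymp YU^3$, Proposition \ref{bilinear 1} covers roughly $U<M<p$. This range disappears as $U$ approaches $p$, so we need to go a little further.

\begin{proposition}\label{bilinear 2}
Take $\theta_1=\theta_2=\frac13$ and the sign $+$. Suppose that $MR\asymp YU^3$ and $UG^{12}\ll M\le Up^{2\eta}$. Then $\|\mathcal T\|_{\mathcal X}\ll\LL^4/G$ for a set $\mathcal X$ that omits $O(p^{1+7\eta}/U)$ characters.
\end{proposition}

\begin{proof}
We have $R\ll U^2G^{-11}$. If $U\le p^{1-3\eta}$, then $M\le pG^{-21}$ and Proposition \ref{bilinear 1} applies. So assume that $U>p^{1-3\eta}$. Then $U$, $M$, $R/p$ and $H$ are all $p^{1+O(\eta)}$, and $K=p^{O(\eta)}$.

By \eqref{J bound} and Lemma \ref{off diagonal}, we may choose $\mathcal X$ so that $I_0(\chi,\chi)\ll M$ on $\mathcal X$, for both sequences in Lemma \ref{reduction}. By that lemma it is now enough to prove
\begin{equation}\label{W goal}
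\mathcal W(K_1)\ll KM^2/U .
\end{equation}
Write the congruences in $\mathcal W(K_1)$ as
\[
m_2k_1=m_1k_2+jp,\qquad m_2'k_1=m_1'k_2+j'p,\qquad |j|,|j'|\le p^{O(\eta)}.
\]

First consider $j=j'=0$. There are $O(K_1\lambda)$ pairs $(k_1,k_2)$ with $K_1/\gcd(k_1,k_2)\asymp\lambda$. By \eqref{J bound 2} they contribute
\[
\ll K_1\lambda\cdot\frac M\lambda\cdot\frac H\lambda\cdot\frac M{UH}=\frac{K_1M^2}{\lambda U}.
\]
The sum over dyadic $\lambda$ is acceptable for \eqref{W goal}.

Now fix $k_1,k_2$ and $(j,j')\ne(0,0)$. There are at most $p^{O(\eta)}$ choices. It suffices to show that each contributes $\ll p^{1-c+O(\eta)}$, for an absolute $c>0$.

Put $\rho=-\xi/(3\zeta)$. Since $\zeta=p^{1+O(\eta)}$, stationary phase \cite[\S7.7]{Hor} gives
\[
J(k,m,m')=\zeta^{-1/2}W_1(\rho)e(-2\zeta\rho^{3/2})+O(\zeta^{-3/2}),
\]
with a fixed bump function $W_1$. The error terms contribute at most $p^{O(\eta)}$. Moreover,
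\[
2\zeta\rho^{3/2}=\Xi\,F\Big(\frac m{kp},\frac{m'}{kp}\Big),\qquad F(x,x')=(x'^{1/3}-x^{1/3})^{3/2},
\]
where $\Xi=2p(Z/3)^{3/2}(MR)^{-1/2}=p^{1+O(\eta)}$ does not depend on $k$. Set
\[
x=\frac{m_1}{k_1p},\qquad x'=\frac{m_1'}{k_1p},\qquad s=\frac j{k_1k_2},\qquad s'=\frac{j'}{k_1k_2},
\]
and $\Psi(x,x')=F(x,x')-F(x+s,x'+s')$. We must show that
\begin{equation}\label{curved}
\sum_{m_1,m_1'}u_{m_1}u'_{m_1'}W_1(\rho_1)\overline{W_1(\rho_2)}\,e\big(-\Xi\Psi(x,x')\big)\ll p^{2-c+O(\eta)}.
\end{equation}
Here $\rho_i$ is the value of $\rho$ at $(k_i,m_i,m_i')$. The coefficient $u_{m_1}$ is bounded, and vanishes unless $m_1\asymp M$ and $m_2\asymp M$ is an integer. The same holds for $u'_{m_1'}$.

Cut the $(m_1,m_1')$-plane into squares of side $p^{3/5}$, and keep those that contain a non-zero term. On these squares the quantities
\[
x,\quad x',\quad x+s,\quad x'+s',\quad x'-x,\quad x'+s'-x-s
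\]
are positive and of size $p^{O(\eta)}$. Call a square \emph{good} if $|\Psi_{xx'}|\ge p^{-1/10}$ at one of its points.

On a good square, expand around such a point. The amplitude is constant up to $O(p^{-2/5+O(\eta)})$. The phase is quadratic up to $O(p^{-1/5+O(\eta)})$, and its coefficient $\vartheta$ of $m_1m_1'$ satisfies
\[
p^{-11/10+O(\eta)}\le|\vartheta|\le p^{-1+O(\eta)} .
\]
The points $\vartheta m_1$ are thus $|\vartheta|$-spaced modulo $1$. By the large sieve, the sum over the square is
\[
\ll p^{3/5}\big(p^{3/5}+|\vartheta|^{-1}\big)^{1/2}+p^{1+O(\eta)}\ll p^{6/5-1/20+O(\eta)} .
\]
So the good squares contribute $\ll p^{2-1/20+O(\eta)}$ to \eqref{curved}.

It remains to bound the area of the other squares. We have $F_{xx'}=-\frac1{12}P^{-1/2}$, where
\[
P(x,x')=x^{4/3}x'^{5/3}-x^{5/3}x'^{4/3}.
\]
On those squares, therefore, $|P(x,x')-P(x+s,x'+s')|\le p^{-1/10+O(\eta)}$. Let $\Pi(x,x')$ be the product of this difference over the $81$ choices of cube roots of $x$, $x'$, $x+s$ and $x'+s'$. It is a polynomial of degree at most $243$, with coefficients in $(k_1k_2)^{-243}\mathbb Z$, and it obeys a bound of the same shape.

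We claim that $\Pi\ne0$. Each factor is analytic for $x>\max\{0,-s\}$ and $x'>\max\{0,-s'\}$. If $s\ne0$, fix $x'$ and let $x$ decrease to $x_0=\max\{0,-s\}$. One of the two terms of the factor is analytic at $x_0$, while the other is asymptotic to a non-zero multiple of $(x-x_0)^{4/3}$. So no factor vanishes identically. The case $s'\ne0$ is the same.

Thus $\Pi$ has a coefficient of size at least $p^{-O(\eta)}$. If a polynomial of degree at most $d$ in two variables has a coefficient of size at least $1$, then it is smaller than $\epsilon$ on a subset of $[0,1]^2$ of measure $O_d(\epsilon^{1/2d})$. This follows from Remez's inequality, applied in each variable in turn. After rescaling, the squares that are not good have total area $\ll p^{2-1/4860+O(\eta)}$. Estimating their contribution trivially proves \eqref{curved}.
\end{proof}

\section{The mean square of the dual sums}\label{sec dual}

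\subsection{Preliminary Lemmas}
In this section $p^{1/4}\le U\le p^2$, and we write
\[
\langle F\rangle=\frac1U\int_{t\asymp U}F(t)\,dt .
\]
Let $N_1N_2N_3\asymp N=YU^3$. For bounded sequences $\mathbf a_i$ supported on $n\asymp N_i$, put
\[
\mathcal R(\chi;\mathbf a_1,\mathbf a_2,\mathbf a_3)=\frac1{\sqrt{NU}}\sum_{n_1,n_2,n_3}\Big(\prod_{i=1}^3\mathbf a_i(n_i)\chi(n_i)\Big)e\Big(3\Big(\frac{n_1n_2n_3}Y\Big)^{1/3}\Big).
\]
In \eqref{dual}, open $d_3(n)$, insert smooth dyadic partitions of unity, and separate the variables in $g$. This reduces the estimation of $\|\mathcal D_U\|$ to that of $O(\LL^2)$ sums
\[
\mathcal R(\chi)=\mathcal R(\chi;\mathbf g_1,\mathbf g_2,\mathbf g_3),\qquad \mathbf g_i(n)=g_i(n/N_i),
\]
where the $g_i$ are bump functions and $N_1\le N_2\le N_3$ are powers of $2$.

\begin{lemma}\label{mellin}
Let $D_i(\chi,t)=N_i^{-1/2}\sum_n\mathbf a_i(n)\chi(n)n^{it}$. Then
\[
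\mathcal R(\chi;\mathbf a_1,\mathbf a_2,\mathbf a_3)\ll\langle|D_1D_2D_3|\rangle+p^{-10}.
\]
Also, $\langle|D_i|^2\rangle\ll N_i^{-1}\sum_n|\mathbf a_i(n)|^2+|\mathcal O_i(\chi)|$, where $\mathcal O_i$ is as in Lemma \ref{off diagonal} with $M=N_i$.
\end{lemma}

\begin{proof}
Let $g_0$ be a bump function equal to $1$ on the range of $n_1n_2n_3/N$. Mellin inversion gives $g_0(y)e(3Uy^{1/3})=\int h(t)y^{it}\,dt$. The second derivative test gives $h(t)\ll U^{-1/2}$, and integration by parts gives $h(t)\ll(U+|t|)^{-A}$ unless $t\asymp U$. This proves the first claim. For the second, majorize the range of $t/U$ by a bump function and expand the square.
\end{proof}

\begin{lemma}\label{poisson}
Let $g$ be a bump function, $\chi\ne\chi_0$, $1\le L\le p^{10}$ and $Z\asymp U$. Let $(\phi(y),\phi^*(\mu))$ be $(3y^{1/3},2\mu^{-1/2})$ or $(\log y,-1-\log\mu)$. Then, with $\mu=mL/(pZ)$,
\begin{multline*}
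\sum_n\chi(n)g\Big(\frac nL\Big)e\Big(Z\phi\Big(\frac nL\Big)\Big)\\
=\frac{\tau(\chi)L}{p\sqrt Z}\sum_{m\ge1}\overline\chi(m)e\big(Z\phi^*(\mu)\big)\sum_{0\le j\le A}\frac{g_j^*(\mu)}{Z^j}+O(p^{-100}),
\end{multline*}
where the bump functions $g_j^*$ depend only on $g$ and $\phi$.
\end{lemma}

\begin{proof}
By Poisson summation the left-hand side is
\[
\frac{\tau(\chi)L}p\sum_{m\in\mathbb Z}\overline\chi(m)\int g(y)e\big(Z(\phi(y)-\mu y)\big)\,dy .
\]
The integral is $\ll(Z(1+|\mu|))^{-A}$ unless $\mu\asymp1$. For $\mu\asymp1$ the phase has one critical point, which is non-degenerate and has value $\phi^*(\mu)$. Apply the stationary phase expansion \cite[\S7.7]{Hor}.
\end{proof}

We call $D(\chi,t)=L^{-1/2}\sum_ng(n/L)\chi(n)n^{it}$, with $g$ a bump function, a \emph{smooth polynomial of length $L$}.

\begin{lemma}\label{smooth poly}
Let $D$ be a smooth polynomial of length $L\le p^{10}$. Let $\chi\ne\chi_0$ and $t\asymp U$.
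\begin{enumerate}
\item[(a)] If $L>\sqrt{pU}$, then $|D|\ll\int_{\mathbb R}|D_v^*|(1+v^2)^{-1}dv+p^{-50}$. Here the $D_v^*$ are smooth polynomials of length $pU/L$ whose bump functions do not depend on $\chi$ or $t$.
\item[(b)] $\E\langle|D|^4\rangle\ll\LL$.
\item[(c)] If $L\ge p^{2/5}$, then $D\ll L^{1/2}p^{-\eta_0}$, for an absolute $\eta_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use Lemma \ref{poisson} with $Z=t/2\pi$. Then separate $m$ from $t$ in $g_j^*(\mu)$ and take complex conjugates.

By (a), we may assume in (b) that $L\le\sqrt{pU}$. We then apply \eqref{mv3} to $D^2$, recalling that $n_1n_2=n_3n_4$ has $O(L^2\LL)$ solutions with $n_i\asymp L$.

For (c) we use the Burgess bound for mixed character sums, due to Enflo and Chang; see \cite[Theorem 1.2]{HBP}. It implies that for each $d$ there is $c>0$ such that
\[
\sum_{n\in I}\chi(n)e(f(n))\ll p^{1/3-c}
\]
for all real polynomials $f$ of degree at most $d$ and all intervals $I$ of length at most $p^{1/3}$. On such an interval $g(n/L)$ is constant up to $O(p^{-1/15})$, and $t\log n$ is a polynomial of degree $44$ up to $O(1/p)$.
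\end{proof}

Now let $G$ and $B$ be as in Proposition \ref{small Y}. Let $\mathcal P$ be the set of primes in $(G^{60},p^\eta]$, and let $\omega(n)$ count the distinct primes of $\mathcal P$ that divide $n$. Following Ramar\'e's identity (see \cite{MR}), define
\begin{equation}\label{ramare}
f(n)=1-\sum_{\substack{\ell n'=n\\ \ell\in\mathcal P}}\frac1{\omega(n')+1}.
\end{equation}
Then $0\le f\le1$. Also $f(n)=0$ unless $\omega(n)=0$ or $\ell^2\mid n$ for some $\ell\in\mathcal P$.

\begin{lemma}\label{sieve}
For $p^{2/5}\le L\le p^2$,
\[
\sum_{n\asymp L}f(n)\ll\frac{LB}\LL,\qquad
\sum_{\substack{n_1,\ldots,n_4\asymp L\\ n_1n_2=n_3n_4}}f(n_1)f(n_2)f(n_3)f(n_4)\ll\frac{L^2B^3}{\LL^2}.
\]
\end{lemma}

\begin{proof}
The sum of $d_2(n)$ over the $n\asymp L$ that are divisible by some $\ell^2$, $\ell\in\mathcal P$, is $\ll L\LL G^{-60}$. Terms involving such an integer therefore contribute $O(L\LL G^{-60})$ to the first sum and $O(L^2\LL^2G^{-60})$ to the second.

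For $1\le x\le p^3$, the upper bound sieve gives
\[
\#\{n\le x:\omega(n)=0\}\ll x\prod_{\ell\in\mathcal P,\ \ell\le x}\Big(1-\frac1\ell\Big)\ll\frac{xB}{B+\log x}.
\]
This proves the first bound. For the second, write $(n_1,n_2,n_3,n_4)=(ab,cd,ac,bd)$, so that $a\asymp d$ and $b\asymp c$. None of $a,b,c,d$ has a prime factor in $\mathcal P$. By symmetry we may assume that $b\asymp2^j\ll\sqrt L$. The number of solutions is then
\[
\ll L^2\Big(\frac B\LL\Big)^2\sum_{j\ge0}\Big(\frac B{B+j}\Big)^2\ll\frac{L^2B^3}{\LL^2}. \qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{small Y}}
We distinguish two cases, according to the size of $N_3$.

\medskip
\noindent\emph{The case $N_3\ge UG^{21}$.}
Put $r=n_1n_2$ and $R=N_1N_2\ll U^2G^{-20}$. If $N_3\le pG^{-21}$, then $\mathcal R$ is a sum $\mathcal T$ with $M=N_3$, and
\[
M^2R\asymp N_3YU^3\le pU^3G^{-20}.
\]
If $N_3>pG^{-21}$, apply Lemma \ref{poisson} to the sum over $n_3$, with $Z=(rN_3/Y)^{1/3}$, and separate the variables in $g_j^*$. Up to a negligible error, we obtain sums $\mathcal T$ with the sign $-$, with $(\theta_1,\theta_2)=(-\frac12,\frac12)$, and with $M=pU/N_3\le pG^{-21}$. They are empty unless $M\gg1$. The normalizations agree, because
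\[
(NU)^{-1/2}N_3(pU)^{-1/2}\asymp(UMR)^{-1/2}.
\]
This time
\[
M^2R\asymp pU^3\,Y\,\frac p{N_3}\Big(\frac U{N_3}\Big)^2\le pU^3G^{-20}.
\]
In both situations Proposition \ref{bilinear 1} gives $\|\mathcal R\|\ll\LL^4/G$. All these sums together contribute $O(\LL^{-4})$ to $\|\mathcal D_U\|$.

\medskip
\noindent\emph{The case $N_3<UG^{21}$.}
Now $UG^{-42}\ll N_i<UG^{21}$ for each $i$, so there are only $O(B^2)$ triples $(N_1,N_2,N_3)$. It suffices to prove that for each of them
\begin{equation}\label{balanced}
\|\mathcal R\|^2\ll\min\Big\{\frac{B^4}{\LL^3}\Big(1+\frac{YU}p\Big),\ B\Big\}.
\end{equation}

We first show that $\mathbf g_i$ can be replaced by $f\mathbf g_i$. Let $\{i,j,k\}=\{1,2,3\}$, and allow arbitrary bounded sequences in the places $j$ and $k$. By \eqref{ramare}, the replacement changes $\mathcal R$ by a sum in which $n_i=\ell n'$ carries the coefficient
\[
g_i(\ell n'/N_i)/(\omega(n')+1).
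\]
Restrict $\ell$ to one of $O(\LL)$ intervals $(P,2P]$, so that $n'\asymp N_i/P$. Separate $\ell$ from $n'$ by expanding $g_i(e^y)$ in a Fourier series on a fixed interval. The coefficients decay rapidly, so only $O(p^\eta)$ terms need be kept.

In each term put $m=\ell n_j$ and $r=n'n_k$. We obtain $O(\LL)$ times a sum $\mathcal T$, with $MR\asymp N$ and
\[
UG^{18}\ll M=PN_j\le Up^{2\eta}.
\]
So Proposition \ref{bilinear 2} applies. Outside a set of $O(p^{1+9\eta}/U)$ characters, the whole change has norm $\ll\LL^6/G\le\LL^{-4}$.

We do this for $i=3$, and then for $i=1$ and $i=2$. Let $D_i$ and $D_i^\flat$ be the polynomials attached to $\mathbf g_i$ and $f\mathbf g_i$. By the above and Lemmas \ref{off diagonal}, \ref{mellin} and \ref{sieve}, there is a set $\mathcal E$ of $O(p^{1+9\eta}/U)$ characters whose complement $\mathcal X$ has two properties. First,
\[
\|\mathcal R-\mathcal R(\chi;\mathbf g_1,\mathbf g_2,f\mathbf g_3)\|_{\mathcal X}+\|\mathcal R-\mathcal R(\chi;f\mathbf g_1,f\mathbf g_2,f\mathbf g_3)\|_{\mathcal X}\ll\LL^{-4}.
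\]
Second, $\langle|D_3^\flat|^2\rangle\ll B/\LL$ for every $\chi\in\mathcal X$. Lemma \ref{mellin} and the Cauchy--Schwarz inequality in $t$ now give
\[
\|\mathcal R\|_{\mathcal X}^2\ll\frac B\LL\min\Big\{\E\langle|D_1^\flat D_2^\flat|^2\rangle,\ \E\langle|D_1D_2|^2\rangle\Big\}+\LL^{-8}.
\]

The second entry of the minimum is $\ll\LL$, by Lemma \ref{smooth poly}(b). For the first we use \eqref{mv3}, noting that $N_1N_2\ll N^{2/3}\le YU^2$. The sum of the squares of the coefficients is controlled by the solutions of $n_1/n_1'=n_2'/n_2$, weighted by $f$. By the Cauchy--Schwarz inequality and Lemma \ref{sieve}, their total weight is $\ll N_1N_2B^3/\LL^2$. Thus
\[
\E\langle|D_1^\flat D_2^\flat|^2\rangle\ll\Big(1+\frac{YU}p\Big)\frac{B^3}{\LL^2},
\]
and $\|\mathcal R\|_{\mathcal X}^2$ satisfies \eqref{balanced}.

For the characters in $\mathcal E$ we return to the original sum. By Lemma \ref{mellin}, Lemma \ref{smooth poly}(c) and \eqref{mv2},
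\[
|\mathcal R(\chi)|^2\ll N_3\,p^{-2\eta_0}\Big(1+\frac{N_1}U\Big)\Big(1+\frac{N_2}U\Big)\ll UG^{63}p^{-2\eta_0}.
\]
Hence $\|\mathcal R\|_{\mathcal E}^2\ll p^{10\eta-2\eta_0}$, which is negligible once $\eta\le\eta_0/10$. This proves \eqref{balanced}, and with it the proposition. \qed

\subsection{The proof of Proposition \ref{large Y}}
The hypotheses imply $U\ge p^{1/4}$. There are $O(\LL^2)$ sums $\mathcal R$, so by Lemma \ref{mellin} it suffices to show that
\begin{equation}\label{cubic}
\E\big(\langle|D_1D_2D_3|\rangle^2\big)\ll\LL .
\end{equation}
By Lemma \ref{smooth poly}(a), we may assume that the smooth polynomials $D_i$ have lengths $L_i\le\sqrt{pU}$, with $L_1L_2L_3\ll N$. Lemmas \ref{mellin} and \ref{off diagonal} give
\[
\langle|D_i|^2\rangle\ll1+|\mathcal O_i(\chi)|,\qquad\|\mathcal O_i\|^2\ll p^{o(1)}/U .
\]

The characters with $\langle|D_i|^2\rangle\ll1$ for some $i$ contribute $O(\LL)$ to \eqref{cubic}, by the Cauchy--Schwarz inequality and Lemma \ref{smooth poly}(b). If $U\ge p$, this accounts for all characters, by \eqref{mv2}.

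The same is true if $p^{1/2+\varepsilon/2}\le U<p$. Indeed, by Weil's bound and completion, for $p\nmid h$ the sum of $\chi(m)\overline\chi(m+h)$ over an interval of length $O(p)$ is $\ll p^{1/2}\LL$. The coefficient $c(m,h)$ in $\mathcal O_i$ has total variation $\ll(1+|h|U/L_i)^{-A}$ in $m$, and the terms with $p\mid h$ are negligible. So $\mathcal O_i\ll p^{1/2}\LL/U$.

We may therefore assume that $U<p^{1/2+\varepsilon/2}$, and restrict to the characters with $|\mathcal O_i(\chi)|>1$ for all $i$. Put $V=Up^{-\varepsilon/20}$. The $t$ for which $|D_i|^2\le V$ for some $i$ contribute
\[
\ll V\max_{j\ne k}\E|\mathcal O_j\mathcal O_k|\ll1 .
\]
For the remaining $t$ we have $|D_1D_2|>V$. Such $t$ exist only if $L_3\gg V$, and then $\langle|D_3|^2\rangle\ll L_3/V$ by \eqref{mv2}.

We now use Huxley's large values theorem in its hybrid form \cite[Theorem 9.18]{IK}. Let $F=R^{-1/2}\sum_{r\asymp R}b_r\chi(r)r^{it}$, with $b_r\ll d_2(r)$ and $R\le p^{10}$. Take any set of pairs $(\chi,t)$ with $t\ll U$, in which the $t$ are $1$-spaced for each $\chi$. The theorem states that $|F|\ge V'$ for at most
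\[
p^{o(1)}\big(RV'^{-2}+pURV'^{-6}\big)
\]
of these pairs. Apply it to $F=D_1D_2$ and sum over dyadic $V'\ge V$. The remaining $t$ contribute
\[
\ll p^{o(1)}\frac{L_3}V\Big(\frac{L_1L_2}{pU}+\frac{L_1L_2}{V^4}\Big)\ll p^{\varepsilon/4+o(1)}\Big(\frac{YU}p+\frac Y{U^2}\Big).
\]
Here $YU/p\le p^{-\varepsilon/2}$ and $Y/U^2\le Y^2p^{\varepsilon-1}\le p^{-\varepsilon}$. This proves \eqref{cubic}. \qed

\end{document}
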